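\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Le}{\mathbb{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Starlike quasihyperbolic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest radius up to which the quasihyperbolic balls of every domain are starlike with respect to their centers. In all dimensions $n\geq 2$, and also in infinite-dimensional Hilbert spaces, it is the number $\kappa=2.83297\ldots$ found by Kl\'en for the punctured space. The radius previously known for general domains was $\pi/2$, even in the plane. More precisely, we show that a quasihyperbolic geodesic of length at most $\kappa$ meets its chord at an acute angle, except for one arc of a logarithmic spiral about a boundary point. We also exhibit, in each dimension $n\geq 3$, a ball of radius less than $\pi$ that is not simply connected, so that the punctured space is not extremal for the topology of balls.
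\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasihyperbolic metric} $k$ of a domain $D\subsetneq E$ in a real Hilbert space $E$, $\dim E\geq 2$, is the length metric with line element $|dx|/\delta(x)$, where $\delta(x)$ is the distance from $x$ to $E\setminus D$. It was introduced by Gehring and Palka \cite{GP} as a substitute for the hyperbolic metric in arbitrary domains. A ball $B(a,r)=\{x\in D: k(a,x)<r\}$ is \emph{starlike} if it contains the segment from $a$ to each of its points. It is \emph{strictly starlike} if, in addition, every ray from $a$ meets its boundary exactly once.

Vuorinen \cite{Vu} raised the general question of how far metric balls retain the convexity properties of Euclidean ones. For the punctured space $\R^n\setminus\{0\}$, whose quasihyperbolic metric is known explicitly \cite{MO}, Kl\'en \cite[Theorem 1.1]{K1} proved that $B(a,r)$ is convex exactly when $r\leq 1$, and starlike exactly when $r\leq\kappa$. Here
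\begin{equation}\label{eq:kappa}
\kappa=\sqrt{1+\tau^2}=2.83297\ldots,\qquad \cos\tau+\tau\sin\tau=e^{-1},\quad 0<\tau<\pi.
\end{equation}
The same number had appeared in work of Mocanu \cite{Mo} on starlike analytic functions. For an arbitrary domain, V\"ais\"al\"a \cite[Theorem 3.11]{V1} showed that balls are starlike up to radius $\pi/2$; see also \cite[Section 2]{K1} and the survey \cite{KRT}.

Later work has dealt mostly with convexity and with geodesics. V\"ais\"al\"a \cite{V2} proved that the convexity radius $1$ is valid for all plane domains. Luiro \cite{L} found a universal convexity radius in $\R^n$. Recently, Ikonen and Pandey \cite{IP} showed that $(D,k)$ is always a CAT$(2)$ space for $D\subsetneq\R^n$, and obtained convexity up to radius $\arctan(\sqrt2)/\sqrt2$. To our knowledge, the optimal radius of starlikeness was only known to lie between $\pi/2$ and $\kappa$, even for $n=2$.

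In this article we prove that it equals $\kappa$. There is reason to doubt this in advance, for the punctured space is not extremal in other respects. Its sectional curvature is at most $1$, whereas the bound $2$ in \cite{IP} is optimal for $n\geq3$. Notice also that $\kappa$ exceeds $\pi/\sqrt2$, the range of distances in which the CAT$(2)$ comparison applies.

A related object is the conformal model of $\Hy^j\times\Sf^{n-j}$ used by Jimenez and Tojeiro \cite{JT} to classify umbilical submanifolds. That model is $\R^n\setminus\R^{j-1}$ with its quasihyperbolic metric, and they study it by lifting it to the light cone of a Lorentz space, where spheres become linear objects. The concavity of $\delta^2-|x|^2$, on which our proof rests, can be expressed by lifting an arbitrary domain in the same way. The function $\delta^2$ then becomes an infimum of linear functionals, and each geodesic determines a curve of supporting vectors. Where these vectors are light-like, the metric is supported by that of a punctured space, which is the model $\R\times\Sf^{n-1}$. Where they are time-like, the logarithmic derivative of $\delta$ along the geodesic may increase, but the geodesic must then turn more slowly. The main work is to show that this exchange never helps to destroy starlikeness below the radius $\kappa$.

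The paper is organized as follows. Section 2 introduces the supporting vectors. In Section 3 we derive the equation of a geodesic (Proposition \ref{prop:euler}) and two inequalities satisfied along it (Proposition \ref{prop:admissible}). In Section 4 we solve the extremal problem to which they lead (Theorem \ref{thm:extremal}). In Section 5 we deduce the sharp statement on the angle between a geodesic and its chord, with its equality case (Theorem \ref{thm:chord}), and our main result, that all balls of radius at most $\kappa$ are starlike (Theorem \ref{thm:main}). We finish with a ball of radius $3.13$ that is not simply connected (Proposition \ref{prop:example}).

\section{Preliminaries}

The function $\delta$ is defined and $1$-Lipschitz on all of $E$. Paths in $D$ are parametrized by quasihyperbolic length, so that $|\gamma'|=\delta\circ\gamma$ almost everywhere, and a \emph{geodesic} is a shortest path between its endpoints. Since $|(\log\delta\circ\gamma)'|\leq1$, we have the estimates of \cite{GP}:
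\begin{equation}\label{eq:gp}
\left|\log\frac{\delta(x)}{\delta(a)}\right|\leq k(a,x),\qquad |x-a|\leq(e^{k(a,x)}-1)\,\delta(a).
\end{equation}
Hence $B(a,r)$ is bounded, and its boundary in $E$ is $\{x\in D:k(a,x)=r\}$.

Geodesics need not exist when $\dim E=\infty$, so we work in finite-dimensional sections. Fix $a\in D$, and let $V\subset E$ be a finite-dimensional linear subspace containing $a$. Let $D_V$ be the component of $D\cap V$ that contains $a$, and let $k_V$ be the length metric of $|dx|/\delta(x)$ on $D_V$. By \eqref{eq:gp}, closed $k_V$-balls are compact, hence any two points of $D_V$ are joined by a $k_V$-geodesic. Approximating paths by polygonal ones, we obtain
\begin{equation}\label{eq:inf}
k(a,b)=\inf\{k_V(a,b): b\in D_V\}.
\end{equation}
If $\dim E<\infty$, one may simply take $V=E$.

Following \cite[Section 2]{JT}, consider the Lorentz space $\Le=V\oplus\operatorname{span}\{e_0,e_\infty\}$, where $e_0$ and $e_\infty$ are light-like and orthogonal to $V$, with $\<e_0,e_\infty\>=1$. The map
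$$
\Psi(x)=e_0+x-\tfrac12|x|^2e_\infty
$$
embeds $V$ isometrically in the light cone, and $\Psi/\delta$ does the same for $(D_V,k_V)$. For $D=\R^n\setminus\R^{j-1}$, the latter is the map onto $\Hy^j\times\Sf^{n-j}$ of \cite[Section 3]{JT}.

Every $Z\in\Le$ with $\<Z,e_\infty\>=1$ can be written as $Z=\Psi(y)-\frac12\eta\, e_\infty$, with $y\in V$ and $\eta\in\R$. Then
$$
-2\<\Psi(x),Z\>=|x-y|^2+\eta\qquad\text{and}\qquad\<Z,Z\>=-\eta.
$$
For $p\in E\setminus D$, the function $x\mapsto|x-p|^2$ on $V$ has this form, with $y$ the projection of $p$ onto $V$ and $\eta=|p-y|^2$. Thus $\delta^2$ is the composition of $\Psi$ with an infimum of linear functionals, and $\delta^2-|x|^2$ is concave. This concavity goes back to Asplund \cite{A}, and a version of it was applied to quasihyperbolic balls in \cite{L}.

We call $Z$ a \emph{supporting vector} at $x\in D_V$ if $-2\<\Psi(\cdot),Z\>\geq\delta^2$ on $V$, with equality at $x$. Its \emph{slope} is $\xi=(x-y)/\delta(x)$. A vector $\xi\in V$ is the slope of a supporting vector at $x$ if and only if
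\begin{equation}\label{eq:support}
\delta(x+v)^2\leq\delta(x)^2+2\delta(x)\<\xi,v\>+|v|^2\qquad\text{for all }v\in V.
\end{equation}
Evaluating at $y$ gives $\eta\geq\delta(y)^2$, so that
\begin{equation}\label{eq:causal}
1-|\xi|^2=-\frac{\<Z,Z\>}{\delta(x)^2}\geq0.
\end{equation}
If $Z$ is light-like, then $\delta(y)=0$ and $|x-y|=\delta(x)$. In that case $y$ is a point of $\partial D$ nearest to $x$.

\section{The geodesics of $(D_V,k_V)$}

Given a geodesic $\gamma\colon[0,r]\to D_V$, we write
$$
d=\delta\circ\gamma,\qquad T=\gamma'/d,\qquad q=d'/d.
$$

\subsection{The equation of a geodesic}

For $V=E$, the regularity assertion in the next result is due to Martin \cite{M}.

\begin{proposition}\label{prop:euler}
The unit tangent $T$ is Lipschitz. For almost every $t$, the vector $\xi(t)=q(t)T(t)-T'(t)$ is the slope of a supporting vector $Z(t)$ at $\gamma(t)$.
\end{proposition}

\begin{proof}
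Set $u=\delta^2$. Since $u-|x|^2$ is concave, $u$ has one-sided directional derivatives
\begin{equation}\label{eq:directional}
u'(x;v)=\sup_{\epsilon>0}\left(\frac{u(x+\epsilon v)-u(x)}{\epsilon}-\epsilon|v|^2\right).
\end{equation}
They are superlinear in $v$ and lower semicontinuous in $x$, and $|u'(x;v)|\leq2\delta(x)|v|$.

By the Cauchy--Schwarz inequality, $\gamma$ minimizes $\int_0^r|\gamma'|^2/u(\gamma)$ among Lipschitz curves with the same endpoints. Differentiating along $\gamma+\epsilon\psi$ at $\epsilon=0^+$, with $\psi\in C_c^\infty((0,r),V)$, we obtain
$$
\Lambda(\psi):=\int_0^r\frac{\<\gamma',\psi'\>}{d^2}\ \geq\ Q(\psi):=\int_0^r\frac{u'(\gamma;\psi)}{2d^2}.
$$
The functional $Q$ is superlinear on $L^1([0,r],V)$, and $|Q(\psi)|\leq\int|\psi|/d$. By the Hahn--Banach theorem, $\Lambda$ extends linearly to $L^1$ with $\Lambda\geq Q$. The extension is bounded, so $\Lambda(\psi)=\int\<\xi,\psi\>/d$ for some $\xi\in L^\infty$. Thus $(T/d)'=-\xi/d$ in the sense of distributions. It follows that $T$ is Lipschitz and that $\xi=qT-T'$.

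Let $t\in(0,r)$ be a Lebesgue point of $\xi$, and let $v\in V$. Apply $\Lambda\geq Q$ to the function equal to $v/\epsilon$ on $[t,t+\epsilon]$ and to zero elsewhere, and let $\epsilon\to0$. Lower semicontinuity and \eqref{eq:directional} give
$$
2d(t)\<\xi(t),v\>\geq u'(\gamma(t);v)\geq u(\gamma(t)+v)-d(t)^2-|v|^2,
$$
which is \eqref{eq:support}.
\end{proof}

\subsection{Admissible pairs}

We say that a pair $(q,\omega)$ of measurable functions on $[0,r]$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\omega\geq0,\qquad\sigma:=1-q^2-\omega^2\geq0\qquad\text{and}\qquad q'\leq\sigma,
\end{equation}
the last inequality being understood in the sense of distributions on $(0,r)$.

\begin{proposition}\label{prop:admissible}
For a geodesic, the pair $(q,\omega)$ with $\omega=|T'|$ is admissible, and $\sigma=-\<Z,Z\>/d^2$.
\end{proposition}

\begin{proof}
Since $T'$ is orthogonal to $T$, we have $|\xi|^2=q^2+\omega^2$. The formula for $\sigma$ and its sign follow from \eqref{eq:causal}. Write $\Delta_\pm=\gamma(t\pm\epsilon)-\gamma(t)$. By \eqref{eq:support}, for almost every $t$,
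$$
d(t+\epsilon)^2+d(t-\epsilon)^2-2d(t)^2\leq2d(t)\<\xi(t),\Delta_++\Delta_-\>+|\Delta_+|^2+|\Delta_-|^2.
$$
As $\gamma'$ is Lipschitz, the right-hand side divided by $\epsilon^2$ is uniformly bounded. It converges almost everywhere to $2d\<\xi,\gamma''\>+2d^2$. Now $\gamma''=d(qT+T')$, so $\<\xi,\gamma''\>=d(q^2-\omega^2)$. Integrating against nonnegative test functions, we obtain
$$
(d^2q)'=\tfrac12(d^2)''\leq d^2(1+q^2-\omega^2).
$$
Multiplying by the positive Lipschitz function $d^{-2}$ gives $q'+2q^2\leq1+q^2-\omega^2$, that is, $q'\leq\sigma$.
\end{proof}

\section{The extremal problem}

To an admissible pair on $[0,r]$ we associate
$$
z(t)=\ell(t)+i\phi(t)=\int_0^t(q+i\omega)\qquad\text{and}\qquad J=\re\int_0^re^z=\int_0^re^\ell\cos\phi.
$$
The admissible pairs form a bounded, closed and convex subset of $L^2([0,r],\R^2)$, which is therefore weakly compact. Weak convergence of pairs implies uniform convergence of the curves $z$, so $J$ attains its minimum.

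\begin{theorem}\label{thm:extremal}
If $0<r\leq\kappa$, then $J\geq0$ for every admissible pair on $[0,r]$. Equality holds if and only if $r=\kappa$ and $q+i\omega=(1+i\tau)/\kappa$ almost everywhere.
\end{theorem}

The proof needs four lemmas. The first handles constant pairs, the second gives a criterion for a minimizer to be constant, and the last two allow us to verify that criterion. The only numerical information on $\kappa$ that we use is $\kappa<2.833$.

\subsection{Constant pairs}

If $q+i\omega=e^{i\theta}$ is constant, then $J=rH(re^{i\theta})$, where $H=\re F$ and $F(\zeta)=(e^\zeta-1)/\zeta$. The next lemma is essentially the computation behind Kl\'en's theorem.

\begin{lemma}\label{le:constant}
On the disc $|\zeta|\leq\kappa$, the function $H$ vanishes at $1\pm i\tau$ and is positive elsewhere.
\end{lemma}

\begin{proof}
We have $H(0)=1$, and $H(1+iy)$ has the sign of $e(\cos y+y\sin y)-1$. The function $\cos y+y\sin y$ increases from $1$ on $[0,\pi/2]$ and decreases to $-1$ on $[\pi/2,\pi]$. So for $|y|\leq\pi$ we have $H(1+iy)=0$ only at $y=\pm\tau$.

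Let $\zeta$ be any zero of $H$ of least modulus, so that $|\zeta|\leq\kappa$. It minimizes $H$ on its circle about $0$, hence $\zeta F'(\zeta)=e^\zeta-F(\zeta)$ is real. Write $F(\zeta)=ic$ with $c$ real. Then $c\neq0$, because $|\zeta|<2\pi$, and $e^\zeta=1+ic\zeta$. Taking imaginary parts gives $c\re\zeta=c$. Thus $\re\zeta=1$ and $\zeta=1\pm i\tau$.
\end{proof}

\subsection{The first variation}

In this subsection and the next one, $(q,\omega)$ is an admissible pair on $[0,r]$ with $r\leq\kappa$ and $J\leq0$. The function $\phi$ is nondecreasing and $1$-Lipschitz, with $0\leq\phi(s)\leq s<\pi$. Since $J\leq0$, we have $\phi(r)>\pi/2$. Define
$$
X(t)+iY(t)=\int_t^re^z,\qquad\rho=-\frac{\int_0^rX}{\int_0^rY},
$$
and notice that $Y>0$ on $[0,r)$. For $0<\theta<\pi/2$, set
\begin{align*}
g_\theta(t)&=X(t)\sin\theta+Y(t)\cos\theta=\int_t^re^\ell\sin(\phi+\theta)\,ds,\\
G_\theta(t)&=-\int_t^rg_\theta=-\int_t^r(s-t)\,e^\ell\sin(\phi+\theta)\,ds.
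\end{align*}
Then $G_\theta'=g_\theta$, $G_\theta(r)=0$ and $G_\theta(0)=(\rho-\cot\theta)\sin\theta\int_0^rY$.

Since $\phi+\theta$ is nondecreasing with values in $(0,3\pi/2)$, the function $g_\theta$ is first nonincreasing and then nondecreasing, with $g_\theta(r)=0$. Once it is negative, it therefore stays nonpositive. Consequently,
\begin{equation}\label{eq:shape}
G_\theta(t)<0\quad\Longrightarrow\quad g_\theta\geq0\ \text{ on }[0,t].
\end{equation}

In the next lemma, the positive part of $G_\theta$ serves as a Lagrange multiplier for the constraint $q'\leq\sigma$.

\begin{lemma}\label{le:variation}
Assume that $(q,\omega)$ minimizes $J$. Let $\theta\in(0,\pi/2)$ satisfy $\cot\theta\geq\rho$ and $G_\theta\leq Y/2$ on $[0,r]$. Then:
\begin{itemize}
\item[(i)] $q\leq\cos\theta$ almost everywhere;
\item[(ii)] if $\cot\theta=\rho$, then $q+i\omega=e^{i\theta}$ almost everywhere.
\end{itemize}
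\end{lemma}

\begin{proof}
Write $c=\cos\theta$, $g=g_\theta$ and $G=G_\theta$. Let $S=\{q>c\}$ for (i), and $S=[0,r]$ for (ii). Define $\tilde q+i\tilde\omega$ to be $e^{i\theta}$ on $S$ and $q+i\omega$ elsewhere, and put $p=q-\tilde q$. We claim that
\begin{equation}\label{eq:truncation}
p'\leq\sigma\mathbf 1_S\qquad\text{and}\qquad\tilde q'\leq\sigma(1-\mathbf 1_S)
\end{equation}
as distributions. This is clear in case (ii). In case (i), $q$ has a representative for which $q(t)-t$ is nonincreasing, and then $p=(q-c)^+$ and $\tilde q=\min(q,c)$ have the same property. Their distributional derivatives are thus bounded above by their pointwise derivatives. The latter equal $q'\mathbf 1_S$ and $q'(1-\mathbf 1_S)$ almost everywhere, which proves the claim. In particular, $(\tilde q,\tilde\omega)$ is admissible.

Let $\tilde z$ be the corresponding curve. By minimality and the convexity of the set of admissible pairs,
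$$
0\geq\re\int_0^re^z(z-\tilde z)=\int_S\big(X(q-c)-Y(\omega-\sin\theta)\big).
$$
Expanding $|z'|^2=1-\sigma$ about $e^{i\theta}$ gives
$$
-(\omega-\sin\theta)\sin\theta=c(q-c)+\tfrac12\big(\sigma+|z'-e^{i\theta}|^2\big).
$$
Multiplying the preceding inequality by $\sin\theta$, we get
\begin{equation}\label{eq:first}
0\geq\int_0^rgp+\frac12\int_SY\big(\sigma+|z'-e^{i\theta}|^2\big).
\end{equation}

The function $G^+=\max(G,0)$ is Lipschitz and vanishes at $0$ and $r$, because $\cot\theta\geq\rho$. In case (i) we have $p\geq0$, and $g\geq(G^+)'$ almost everywhere by \eqref{eq:shape}. In case (ii) we have $G(0)=0$, so \eqref{eq:shape} gives $G=G^+$. In both cases, \eqref{eq:truncation} yields
$$
\int_0^rgp\geq\int_0^r(G^+)'p\geq-\int_SG^+\sigma.
$$
Substituting in \eqref{eq:first}, we obtain
$$
0\geq\int_S\Big(\big(\tfrac12Y-G^+\big)\sigma+\tfrac12Y|z'-e^{i\theta}|^2\Big).
$$
Both terms are nonnegative, hence $z'=e^{i\theta}$ almost everywhere on $S$. This proves (ii), and in case (i) it shows that $S$ is a null set.
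\end{proof}

\subsection{Two estimates}

We shall use twice the following observation. If $q\leq\mu$, and a function $f$ is nonnegative on $[t,s_0]$ and nonpositive on $[s_0,r]$, then
\begin{equation}\label{eq:weight}
\int_t^re^{\ell}f\,ds\geq e^{\ell(s_0)-\mu s_0}\int_t^re^{\mu s}f\,ds.
\end{equation}
Indeed, $\ell(s)-\mu s$ is nonincreasing.

\begin{lemma}\label{le:tail}
Suppose that $q\leq\mu$, where $0.3\leq\mu\leq1$, and let $\theta\in(0,\pi/2)$ be given by $\cot\theta=\mu$. Then $G_\theta\leq Y/2$ on $[0,r]$.
\end{lemma}

\begin{proof}
Fix $t<r$. For $s\in[t,r]$ write $\frac12+(s-t)e^{i\theta}=R(s)e^{i\beta(s)}$, where $R>0$ and $\beta$ increases from $0$ and stays below $\theta$. Then
$$
\tfrac12Y(t)-G_\theta(t)=\int_t^re^\ell R\sin(\phi+\beta)\,ds.
$$
The function $\phi+\beta$ is increasing, with values in $[0,3\pi/2)$. We may assume that it exceeds $\pi$ at $r$, for otherwise the integrand is nonnegative. In particular, $\phi(r)>\pi-\theta$. By \eqref{eq:weight}, it suffices to show that $\int_t^re^{\mu s}R\sin(\phi+\beta)\,ds\geq0$.

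Let $s_1$ be the first point of $[t,r]$ at which $\phi+\beta\geq\pi/2$, and put $\nu=s_1-\phi(s_1)\geq0$. As $\phi$ is $1$-Lipschitz, $r-\nu\geq\phi(r)>\pi-\theta$, hence $\nu<\pi/2$. For the same reason,
\begin{align*}
-\pi/2<s-\nu+\beta\leq\phi+\beta<\pi/2\qquad&\text{if }t\leq s<s_1,\\
\pi/2\leq\phi+\beta\leq s-\nu+\beta<3\pi/2\qquad&\text{if }s_1\leq s\leq r.
\end{align*}
In both cases $\sin(\phi+\beta)\geq\sin(s-\nu+\beta)$. Substitute $x=r-s$, and set $L=r-t$ and $\alpha=\pi-r+\nu$, so that $\pi-\kappa\leq\alpha<\theta$. It now suffices to prove that
$$
K=\int_0^Le^{-\mu x}\Big(\tfrac12\sin(x+\alpha)+(L-x)\sin(x+\alpha-\theta)\Big)dx\geq0.
$$

The function $h(x)=e^{-\mu x}\sin(x+\alpha)$ satisfies $h'(x)\sin\theta=-e^{-\mu x}\sin(x+\alpha-\theta)$. An integration by parts gives
\begin{equation}\label{eq:K}
K=L\sin\theta\sin\alpha-\big(\sin\theta-\tfrac12\big)\int_0^Lh.
\end{equation}
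Since $\cot\alpha\leq\cot(\pi-\kappa)<3.14$ and $\cos x+3.14\sin x\geq0$ on $[0,\kappa]$, on that interval we have
$$
\frac{h(x)}{\sin\alpha}\leq f(x):=e^{-0.3x}(\cos x+3.14\sin x).
$$

We claim that the function
$$
\Phi(L)=2.09L-\int_0^Lf=2.09L-\frac{3.44-e^{-0.3L}(3.44\cos L-0.058\sin L)}{1.09}
$$
is nonnegative on $[0,\pi]$. We have $\Phi''(L)=e^{-0.3L}(1.942\sin L-2.84\cos L)$. So $\Phi$ is concave on $[0,L_0]$ and convex on $[L_0,\pi]$, where $L_0=\arctan(2.84/1.942)$ lies in $(0.9,\pi/2)$. From $0.624<e^{-0.15\pi}<0.625$ we get
$$
\Phi(\pi/2)>0.093\qquad\text{and}\qquad0<\Phi'(\pi/2)<0.131.
$$
By convexity, $\Phi>0.093-0.131(\pi/2-0.9)>0$ on $[L_0,\pi]$. The claim follows by concavity, since $\Phi(0)=0$.

Finally, $\frac12<\sin\theta\leq1/\sqrt{1.09}<0.958$. By \eqref{eq:K} and the claim,
$$
\frac{K}{L\sin\alpha}\geq\sin\theta-2.09\big(\sin\theta-\tfrac12\big)=1.045-1.09\sin\theta>0.\qedhere
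$$
\end{proof}

\begin{lemma}\label{le:mean}
If $q\leq0.3$, then $\rho>0.3$.
\end{lemma}

\begin{proof}
For $0\leq s\leq2.84$ write $3.3-s+0.3is=R(s)e^{i\beta(s)}$, where $R>0$ and $\beta$ increases from $0$ and stays below $\pi/2$. We have $\int_0^r(X+iY)=\int_0^rse^z\,ds$ and $J\leq0$, so
$$
(\rho-0.3)\int_0^rY\geq3.3J-\int_0^r(X+0.3Y)=\int_0^re^\ell R\cos(\phi+\beta)\,ds.
$$
The function $\phi+\beta$ increases from $0$ to a value in $(\pi/2,3\pi/2)$. By \eqref{eq:weight}, it suffices to show that $\int_0^re^{0.3s}R\cos(\phi+\beta)\,ds>0$.

On $[0,3\pi/4]$ we have $\beta<\pi/4$, hence $\phi+\beta\leq s+\beta<\pi$. On $[3\pi/4,2.84]$ the convex function $R$ is less than $1.18$, because this holds at both endpoints. Therefore $R\cos(\phi+\beta)\geq\chi$, where
$$
\chi(s)=\begin{cases}R\cos(s+\beta)=(3.3-s)\cos s-0.3s\sin s,&0\leq s\leq3\pi/4,\\-1.18,&3\pi/4<s\leq2.84.\end{cases}
$$
The function $\chi$ is first positive and then negative, so it is enough to check that $\int_0^{2.84}e^{0.3s}\chi\,ds>0$. With $m=e^{0.225\pi}/\sqrt2=1.4337\ldots$, direct integration gives
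$$
\int_0^{3\pi/4}e^{0.3s}\chi\,ds=\frac{3.61m+0.01}{1.09}-\frac{3\pi}{4}m>1.37,
$$
whereas
$$
-\int_{3\pi/4}^{2.84}e^{0.3s}\chi\,ds=\frac{1.18}{0.3}\big(e^{0.852}-e^{0.225\pi}\big)<1.25.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Suppose that the minimum of $J$ is nonpositive, and let $(q,\omega)$ be any minimizer. Set $\mu=\max\{0.3,\operatorname{ess\,sup}q\}$, and let $\theta\in(0,\pi/2)$ satisfy $\cot\theta=\mu$. By Lemma \ref{le:tail}, we have $G_\theta\leq Y/2$.

Assume that $\rho<\mu$. Then part (i) of Lemma \ref{le:variation} gives $q\leq\cos\theta<\mu$, which forces $\mu=0.3$. Thus $q\leq0.3$ and $\rho<0.3$, contradicting Lemma \ref{le:mean}.

Therefore $\rho\geq\mu$, and there is $\theta_0\in(0,\theta]$ with $\cot\theta_0=\rho$. Since $Y\geq0$,
$$
\frac{G_{\theta_0}(t)}{\sin\theta_0}=-\int_t^r(X+\rho Y)\leq\frac{G_\theta(t)}{\sin\theta}\leq\frac{Y(t)}{2\sin\theta}\leq\frac{Y(t)}{2\sin\theta_0}.
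$$
By part (ii) of Lemma \ref{le:variation}, $q+i\omega=e^{i\theta_0}$, and hence $J=rH(re^{i\theta_0})$. Lemma \ref{le:constant} now shows that $re^{i\theta_0}=1+i\tau$ and that $J=0$. Conversely, this constant pair is admissible and has $J=0$.
\end{proof}

\begin{remark}
The theorem is false without the constraint $q'\leq\sigma$. Indeed, start from the extremal pair, with $e^{i\theta}=(1+i\tau)/\kappa$, and replace $\theta$ by $\theta+\epsilon g_\theta(t)$. The derivative of $J$ at $\epsilon=0$ is $-\int_0^\kappa g_\theta^2<0$. So the bound $q^2+\omega^2\leq1$ alone does not give the radius $\kappa$.
\end{remark}

\section{Quasihyperbolic balls as starlike sets}

We first translate Theorem \ref{thm:extremal} into a statement on geodesics.

\begin{theorem}\label{thm:chord}
Let $\gamma\colon[0,r]\to D_V$ be a geodesic from $b$ to $a$, with $0<r\leq\kappa$. Then
$$
\<a-b,\gamma'(0)\>\geq0.
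$$
Equality holds if and only if $r=\kappa$ and there is a point $y\in\partial D$, nearest to every point of $\gamma$, such that
$$
\gamma(t)-y=e^{(1+i\tau)t/\kappa}(b-y)
$$
in some plane through $y$ identified with $\mathbb C$. In that case $|a-b|=|1-e^{-1-i\tau}|\,\delta(a)$.
\end{theorem}

\begin{proof}
Let $(q,\omega)$ be the admissible pair of Proposition \ref{prop:admissible}. Then $d=\delta(b)e^\ell$. The spherical distance from $T(0)$ to $T(t)$ is at most $\phi(t)$, which is less than $\pi$. Hence
\begin{equation}\label{eq:chord}
\frac{\<a-b,T(0)\>}{\delta(b)}=\int_0^re^{\ell(t)}\<T(t),T(0)\>\,dt\geq J\geq0
\end{equation}
by Theorem \ref{thm:extremal}.

Suppose that equality holds throughout, and put $\zeta=1+i\tau$. Then $r=\kappa$, $q+i\omega=\zeta/\kappa$ and $\<T(t),T(0)\>=\cos\omega t$. So $T$ runs along a great circle, and $\gamma'(t)=e^{\zeta t/\kappa}\gamma'(0)$ in the plane of that circle. Since $\xi=(q-i\omega)T=\kappa T/\zeta$, the point $y=\gamma-d\xi=\gamma-\kappa\gamma'/\zeta$ does not depend on $t$, and $\gamma$ is the stated spiral. As $\sigma=0$, the supporting vector $Z(t)$ is the light-like vector $\Psi(y)$. Thus $y$ is a nearest boundary point to $\gamma(t)$ for almost every $t$, and hence for every $t$.

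Conversely, for this spiral $\<a-b,\gamma'(0)\>=\kappa|b-y|^2H(\zeta)=0$. The last assertion follows from $a-b=(1-e^{-\zeta})(a-y)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $D\subsetneq E$ be a domain in a real Hilbert space of dimension at least two, and let $a\in D$.
\begin{itemize}
\item[(i)] The ball $B(a,r)$ is starlike for every $r\leq\kappa$.
\item[(ii)] It is strictly starlike if $r<\kappa$, and also if $r=\kappa$ and $\dim E<\infty$.
\item[(iii)] There is no space $E$ for which \textup{(i)} holds with a larger constant.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with a first variation inequality in $D_V$. Let $\gamma$ be a geodesic from $x\neq a$ to $a$, and let $v\in V$ and $M>0$. Joining $x+\epsilon v$ to $\gamma(M\epsilon)$ by a segment gives
$$
k_V(a,x+\epsilon v)\leq k_V(a,x)-M\epsilon+\epsilon\,|MT(0)-v/\delta(x)|+o(\epsilon).
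$$
Letting $\epsilon\to0^+$ and then $M\to\infty$, we find that the upper right derivative of $k_V(a,\cdot)$ at $x$ in the direction $v$ is at most $-\<v,T(0)\>/\delta(x)$.

Now let $b\in D_V\setminus\{a\}$. Put $x_s=a+s(b-a)$, and $h(s)=k_V(a,x_s)$ whenever $x_s\in D_V$. If $s>0$ and $h(s)\leq\kappa$, then \eqref{eq:chord}, applied to a geodesic from $x_s$ to $a$, gives
\begin{equation}\label{eq:dini}
\limsup_{\epsilon\to0^+}\frac{h(s-\epsilon)-h(s)}{\epsilon}\leq-\frac{\<a-x_s,T(0)\>}{s\,\delta(x_s)}\leq-\frac Js\leq0.
\end{equation}
Moreover, $J>0$ if $h(s)<\kappa$.

Suppose that $h(1)<\kappa$. Let $s_0$ be the infimum of the $s\in[0,1]$ such that $h$ is defined and at most $h(1)$ on $[s,1]$. Closed balls are compact, so $h(s_0)$ is defined and $h(s_0)\leq h(1)$. If $s_0>0$, then \eqref{eq:dini} gives $h<h(s_0)$ just to the left of $s_0$, a contradiction. Hence $[a,b]\subset D_V$ and $h\leq h(1)$ on $[0,1]$. Applying this to each $x_s$ shows that $h$ is nondecreasing, and by \eqref{eq:dini} it is strictly increasing. Together with \eqref{eq:inf}, this proves (i).

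Suppose next that $h(1)=\kappa$. Then $b$ is a limit of points at distance less than $\kappa$ from $a$. By compactness and continuity, $h$ is again defined and nondecreasing on $[0,1]$. If it were not strictly increasing, it would equal $\kappa$ on an interval. By \eqref{eq:dini}, the equality case of Theorem \ref{thm:chord} would occur at each interior point $s$ of that interval. This would make $|x_s-a|$ constant there, which is absurd. Taking $V=E$, we obtain (ii) in finite dimensions.

For (ii) in general, it suffices to show that $k(a,x_s)<k(a,b)$ whenever $0<k(a,b)<\kappa$ and $0<s<1$. Choose $r_2\in(k(a,b),\kappa)$, and put $r_1=\log(1+s|b-a|/\delta(a))$. An admissible pair on a shorter interval extends to one on $[0,r_2]$ by the constant $(-1,0)$. By weak compactness and Theorem \ref{thm:extremal}, there is thus $m>0$ such that $J\geq m$ for all admissible pairs on $[0,r]$ with $r_1\leq r\leq r_2$.

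Let $V$ be such that $k_V(a,b)\leq r_2$. On $[s,1]$ the function $h$ is Lipschitz, and by \eqref{eq:gp} it takes values in $[r_1,r_2]$. So \eqref{eq:dini} gives $h'\geq m$ almost everywhere there, and
$$
k(a,x_s)\leq h(s)\leq k_V(a,b)-m(1-s).
$$
Since $m$ does not depend on $V$, the desired inequality follows from \eqref{eq:inf}.

Finally, (iii) follows from Kl\'en's theorem \cite[Theorem 1.1]{K1} that no ball of radius $r>\kappa$ in $\R^2\setminus\{0\}$ is starlike. Indeed, $E\setminus\{0\}$ is isometric to the product of $\R$ with the unit sphere of $E$, so each punctured plane through $0$ is isometrically embedded in it.
\end{proof}

\begin{corollary}\label{cor:topology}
In a domain $D\subsetneq\R^n$, the closure of every quasihyperbolic ball of radius at most $\kappa$ is homeomorphic to a closed Euclidean ball. The complement of the ball is a union of disjoint half-lines.
\end{corollary}

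\begin{proof}
By Theorem \ref{thm:main}, the radial projection from $a$ is a continuous bijection of the compact set $\partial B(a,r)$ onto a round sphere. It is therefore a homeomorphism, and it extends radially. The half-lines are the parts of the rays from $a$ that lie outside the ball.
\end{proof}

\begin{remark}
A domain whose complement is a union of disjoint half-lines is called \emph{close-to-convex}. Balls of the punctured plane have this property exactly up to radius $2.97169\ldots$, by \cite{K2}. The optimal radius for arbitrary plane domains thus lies between $\kappa$ and that number. We have not determined it.
\end{remark}

\subsection{The topology of larger balls}

The model $\R^n\setminus\{0\}=\R\times\Sf^{n-1}$ has injectivity radius $\pi$, so its balls of radius at most $\pi$ are contractible. In contrast with Theorem \ref{thm:main}, this does not carry over to other domains. The following example is a variant of the twice punctured space considered in \cite{IP}.

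\begin{proposition}\label{prop:example}
For every $n\geq3$ there is a domain in $\R^n$ with a quasihyperbolic ball of radius $3.13$ that is not simply connected.
\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$, and let $D$ be the complement of the set $\{(0,x''):|x''|\geq1\}$. Then $\delta(x)^2\leq1+|x'|^2$, with equality when $x''=0$. Let $r=3.13$ and $a=(a',0)$ with $|a'|=\sinh r$.

Any path from $a$ to the subspace $\{x'=0\}$ has length at least
$$
\int_0^{\sinh r}\frac{d\varrho}{\sqrt{1+\varrho^2}}=r,
$$
so $B(a,r)$ misses that subspace. On the other hand, the circle $\{|x'|=\sinh r,\ x''=0\}$ passes through $a$ and has length $2\pi\tanh r$. Since $\pi\tanh r=3.1296\ldots<r$, it lies in $B(a,r)$. It winds once around $\{x'=0\}$, hence it is not contractible in the ball.
\end{proof}

\begin{remark}
In this example, the segment from $0$ to $a$ is a geodesic with $d=\cosh t$ and $\omega=0$, so that $q'=\sigma>0$. Time-like supporting vectors do therefore occur, and the inequality $q'\leq\sigma$ of Proposition \ref{prop:admissible} cannot be replaced by $q'\leq0$.
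\end{remark}

\end{document}
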